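# Regularization by noise for the vortex-wave system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar ideal fluid whose vorticity is the sum of a bounded function and of finitely many point vortices, and we add a noise to the motion of the point vortices only. If this noise is locally non-deterministic of index $H<\frac12$, for instance an arbitrarily small fractional Brownian motion, we prove that there is a global solution, and that it is path-by-path unique among Eulerian weak solutions. The circulations have arbitrary signs, collisions are allowed, and no condition is imposed on the bounded vorticity near the vortices. Without noise this statement is false. The condition $H<\frac12$ covers the whole subcritical range. The proof rests on a Lipschitz estimate in $p$-variation for the averaged Biot–Savart kernel, and on a bound for local times that holds for all fluid particles at once.

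## 1. Introduction

This paper is about the following perturbation of the vortex-wave system in the plane:

$$\partial_t\omega+\operatorname{div}(u\,\omega)=0,\qquad dz^i_t=u_t(z^i_t)\,dt+dw^i_t,\qquad u_t=K*\omega_t+\sum_{j=1}^N\gamma_jK(\cdot-z_t^j).\tag{1.1}$$

Here $K(x)=x^\perp/(2\pi|x|^2)$ and $K(0)=0$. The function $\omega$ is a bounded background vorticity, and $z^1,\dots,z^N$ are point vortices with circulations $\gamma_j\in\mathbb R$. Our aim is to show that a rough enough noise $w$, however small, makes (1.1) globally well posed.

For $w=0$, the system was introduced by Marchioro and Pulvirenti [19] to describe Euler flows with vorticity $\omega+\sum_j\gamma_j\delta_{z^j}$. When $N=0$ it is well posed by Yudovich's theorem [25]. Point vortices create two problems. The first is uniqueness. Lacave and Miot [16] proved it when $\omega_0$ is constant near the vortex, and Meyer [21] recently allowed $\omega_0$ to be flat there to an order greater than $2$. The second is that vortices of different signs can collide in finite time [20]. Uniqueness then fails, even for $\omega_0=0$ (see [13] and Remark 2.2).

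Flandoli, Gubinelli and Priola [9] asked whether noise can improve the theory of the Euler equations with singular vorticity. They proved that a generic transport noise makes the motion of point vortices globally well posed. Related results are given in [18], in [14] for additive Brownian noise, and in [26, Appendix B] for three vortices and fractional noise with $H\ge\frac12$. These results have no background vorticity, and they proceed by showing that the vortices never meet.

Another line of work, going back to Davie [8] and to Catellier and Gubinelli [7], treats singular drifts by averaging them along the noise (see also [11, 15]). For the kernel $K$ and a fractional Brownian motion it requires $H<\frac14$, and Galeati, Lê and Mayorcas [12] obtained well-posedness of the point vortex system in that range. Very recently, Butkovsky, Lê and Matsuda [4] proved path-by-path uniqueness for finite-dimensional fractional equations under integrability conditions of Krylov–Röckner type. None of this covers (1.1). There, a continuum of fluid particles, which carry no noise of their own, is driven by the same vortices and acts back on them. We know of no previous global well-posedness result for (1.1) with general bounded $\omega_0$, for any noise.

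We obtain such a result for every $H<\frac12$. The rescaling $Y_t\mapsto\lambda^{-H}Y_{\lambda t}$ preserves the law of fractional Brownian motion and multiplies $K$ by $\lambda^{1-2H}$, so this is exactly the subcritical range.

Our method is to average $K$ along the trajectories of a regularized system, and to compare every other solution with these trajectories. Averaging along a nonlinear flow, with conditional estimates on each Littlewood–Paley block, is a technique used by Catellier and Duboscq [6] for rough differential equations. Deducing path-by-path uniqueness from the regularity of one reference flow is also the principle of Shaposhnikov's proof [23] of Davie's theorem.

### 1.1. Main obstacles and plan of the paper

There are three obstacles.

The first is that, for $H$ close to $\frac12$, local times have almost no regularity, whereas $|\nabla K|$ is not integrable. Lemma 2.5 shows that any Hölder regularity of the local time suffices for a Lipschitz estimate, if perturbations are measured in $p$-variation with $p$ slightly larger than $1$. Nonlinear Young integrals in variation norms were used for other singular equations in [2, 5, 11].

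The second is that probability controls one fluid particle at a time, whereas Yudovich's argument, as we use it, needs all of them. Lemma 2.6 passes from almost every particle to every particle by using incompressibility. Section 2 contains these two deterministic steps and ends with the proof of a pathwise criterion for well-posedness, Theorem 2.4.

The third is to show that the relative positions of the particles have Hölder local times. For general adapted perturbations of finite variation, this is proved in [5] when $H<\frac13$. Section 3 reduces the question to two conditional estimates. Section 4 proves them for all $H<\frac12$ by iterating over dyadic scales the freezing argument of [10, 22].

Section 5 combines these steps. The result is the following (see Theorems 2.4 and 5.1 and Corollary 5.2 for precise statements).

**Theorem.** *Let $H\in(0,\frac12)$ and $\sigma\neq0$, and let $w^j=\sigma B^j$, where the $B^j$ are independent planar fractional Brownian motions of index $H$. Let $\omega_0$ be bounded with compact support, and let the circulations and initial positions be arbitrary. Then, almost surely, (1.1) has exactly one solution on $[0,T]$. This solution is adapted, it is transported by a flow of area-preserving homeomorphisms, and it is the limit of the vortex blob approximations. If $H<\frac14$, the exceptional null set does not depend on the data.*

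The appendices collect the classical tools that we need.

### 1.2. Notations and preliminaries

We fix $T>0$. We write $B_R$ for the closed ball of radius $R$ centred at $0$, and $\|\cdot\|_\infty$ for the supremum over all variables. The centred Gaussian density on $\mathbb R^2$ with covariance $\ell^2I$ is $g_\ell$. We set $\phi(\rho)=\rho(1-\log\rho)$ for $\rho\le1$ and $\phi(\rho)=1$ for $\rho\ge1$. This function is concave and nondecreasing, and $\phi(\rho)\le2\sqrt\rho$.

The $p$-variation of a path $\Delta$ on an interval $I$ is $[\Delta]_{p,I}$, and
$$\|\Delta\|_I=\sup_I|\Delta|+[\Delta]_{p,I}.$$
On a filtered probability space we write $\mathbb E_s=\mathbb E[\,\cdot\,|\mathcal F_s]$.

Let $(\psi_n)_{n\ge0}$ be real, even Littlewood–Paley kernels on $\mathbb R^2$. Thus $\sum_n\hat\psi_n=1$, the support of $\hat\psi_0$ is a ball, and for $n\geq1$ we have $\psi_n=4^{n-1}\psi_1(2^{n-1}\cdot)$ with $\hat\psi_1$ supported in an annulus. We use Bernstein's inequalities
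$$\|\nabla\psi_n*f\|_\infty\le C2^n\|\psi_n*f\|_\infty,\qquad\|\psi_n*f\|_\infty\le C4^{n/q}\|\psi_n*f\|_{L^q}.$$
We also use that $\sup_n2^{n\beta}\|\psi_n*f\|_\infty$ is equivalent to the $C^\beta$ norm for $0<\beta<1$. See [3, Chapter 2].

**Definition 1.1.** For a continuous path $Y:I\to\mathbb R^2$ and $\sigma,\kappa>0$, let
$$\mathcal L_{\sigma,\kappa}(Y;I)=\sup_{n\ge0}\ \sup_{s<t\in I}\ \sup_{y\in\mathbb R^2}\ \frac{2^{n\sigma}}{(t-s)^{\kappa}}\Big|\int_s^t\psi_n(Y_r-y)\,dr\Big|.$$
We write $\mathcal L_\beta=\mathcal L_{\beta,\beta}$, and we omit $I$ when $I=[0,T]$.

If $0<\beta<1$ and $\mathcal L_\beta(Y;I)\le\Lambda$, the occupation measure of $Y$ on $[s,t]\subset I$ has a density $L_{s,t}$, the local time, and
$$\|L_{s,t}\|_{C^\beta}\le C\Lambda(t-s)^\beta.\tag{1.2}$$
Applying (A.1) to $L_{0,T}$ gives
$$\int_0^T\frac{dr}{|Y_r|}\le C\,\mathcal L_\beta(Y)^{1/2}.\tag{1.3}$$

## 2. The vortex-wave system driven by a continuous path

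This section is deterministic. We fix a continuous path $w$ with $w_0=0$, a function $\omega_0\in L^\infty(\mathbb R^2)$ with compact support, and $z_0\in(\mathbb R^2)^N$. We also fix $\beta\in(0,\frac12)$, and we set $p=1+\beta$ and $m=16/\beta$.

### 2.1. Solutions and a criterion for well-posedness

Let $\chi:\mathbb R_+\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $K_\varepsilon(x)=\chi(|x|/\varepsilon)K(x)$ for $\varepsilon\in(0,1]$, and $K_0=K$. These kernels are divergence free, and uniformly in $\varepsilon$,
$$|K_\varepsilon(x)|\le C|x|^{-1},\qquad|\nabla K_\varepsilon(x)|\le C|x|^{-2},\qquad K_\varepsilon=K\text{ outside }B_\varepsilon.\tag{2.1}$$
We call $(S_\varepsilon)$ the system (1.1) with $K_\varepsilon$ in place of $K$.

**Definition 2.1.** A solution of $(S_\varepsilon)$ is a pair $(\omega,z)$, where $\omega$ is a bounded Borel function with compact support in $[0,T]\times\mathbb R^2$ and $z$ is a continuous path, with the following property. Set
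$$v_t=K_\varepsilon*\omega_t,\qquad u_t=v_t+\sum_j\gamma_jK_\varepsilon(\cdot-z^j_t).$$
Then each $r\mapsto u_r(z^i_r)$ is integrable, and for all $t$, $i$ and $f\in C_c^\infty(\mathbb R^2)$,
$$\int f\omega_t=\int f\omega_0+\int_0^t\!\!\int\omega_r\,u_r\cdot\nabla f\,dx\,dr,\qquad z^i_t=z^i_0+\int_0^tu_r(z^i_r)\,dr+w^i_t.$$
An *integral curve* of $u$ is an absolutely continuous path $\xi$ with $\dot\xi_t=u_t(\xi_t)$ for almost every $t$.

Suppose that $\sup_t\|\omega_t\|_{L^1\cap L^\infty}\le Q$ and $R_0\ge1+\|z\|_\infty$. By (A.1), outside $B_{R_0}$ we have $|u|\le U:=C(Q+\sum_j|\gamma_j|)$. Hence, along every integral curve,
$$t\mapsto\max(|\xi_t|,R_0)\quad\text{is $U$-Lipschitz.}\tag{2.2}$$

**Remark 2.2.** For $w=0$ and $\omega_0=0$, there are three-vortex solutions that collapse self-similarly at a time $T_*$, with velocities of order $(T_*-t)^{-1/2}$ [20]. A reflection combined with time reversal gives a solution that expands from the collision point. It can be rotated about that point by any angle. Concatenation then gives a continuum of solutions in the sense of Definition 2.1, all with the same datum.

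For $\varepsilon>0$, consider the Lagrangian form of $(S_\varepsilon)$, in which
$$\dot X_t(a)=u_t(X_t(a)),\qquad X_0(a)=a,\qquad v_t=\int K_\varepsilon(\cdot-X_t(a))\,\omega_0(a)\,da.$$
This is a globally Lipschitz differential equation for $(X_t-\mathrm{id},z_t-w_t)$ in $C_b(\mathbb R^2;\mathbb R^2)\times\mathbb R^{2N}$. It has a unique solution $(X^\varepsilon,z^\varepsilon)$, whose value at time $t$ is a continuous function of $w|_{[0,t]}$. Each $X^\varepsilon_t$ is an area-preserving diffeomorphism. With $\omega^\varepsilon_t=\omega_0\circ(X^\varepsilon_t)^{-1}$, the pair $(\omega^\varepsilon,z^\varepsilon)$ solves $(S_\varepsilon)$. This is the *vortex blob approximation*.

We label its particles by $\alpha\in\{1,\dots,N\}\sqcup\mathbb R^2$, and write $x^j=z^{\varepsilon,j}$ and $x^a=X^\varepsilon(a)$. For a vortex $j\ne\alpha$, let $Y^{\alpha j}=x^\alpha-x^j$. We define
$$G_\varepsilon(\alpha)=\sum_{j\neq\alpha}\mathcal L_{2\beta}(Y^{\alpha j}),\qquad\Gamma_\varepsilon=\sum_{j=1}^NG_\varepsilon(j)+\int_{\mathbb R^2}G_\varepsilon(a)^me^{-|a|}\,da.$$

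**Definition 2.3.** The path $w$ is *admissible* if $\liminf_{n\to\infty}\Gamma_{1/n}<\infty$ for some $\beta\in(0,\frac12)$.

We say that a solution $(\tilde\omega,\tilde z)$, with its own datum $(\tilde\omega_0,\tilde z_0)$, has *size at most $Q$* if
$$\sup_t\|\tilde\omega_t\|_{L^1\cap L^\infty}\le Q,\qquad\operatorname{supp}\tilde\omega_0\subset B_Q,\qquad|\tilde z_0|\le Q.$$
Every solution has finite size. The sizes of the blob approximations are bounded uniformly in $\varepsilon$.

**Theorem 2.4.** *Assume that $w$ is admissible.*

1. *The system (1.1) has a unique solution $(\omega,z)$.*
2. *From every $a\in\mathbb R^2$ starts a unique integral curve $X(a)$ of $u$. Each $X_t$ is an area-preserving homeomorphism, and $\omega_t=\omega_0\circ X_t^{-1}$.*
3. *As $\varepsilon\to0$, $X^\varepsilon\to X$ locally uniformly. There are $C,\nu>0$ such that*
$$\|z^\varepsilon-z\|_\infty+\|K_\varepsilon*\omega^\varepsilon-K*\omega\|_\infty\le C\varepsilon^\nu.$$
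4. *For every $Q$ there are $C,\nu>0$ such that any solution $(\tilde\omega,\tilde z)$ of (1.1) of size at most $Q$, driven by the same $w$, satisfies*
$$\|\tilde z-z\|_\infty+\|K*(\tilde\omega-\omega)\|_\infty\le C\big(|\tilde z_0-z_0|+\|\tilde\omega_0-\omega_0\|_{L^1}\big)^\nu.$$

The proof takes up the rest of the section. Constants may depend on $T$, $\beta$, $\gamma$, $\omega_0$, $z_0$, $\|w\|_\infty$ and on an upper bound $\Gamma$ for $\Gamma_\varepsilon$, but never on $\varepsilon$. Note that $\Gamma_\varepsilon\le\Gamma$ implies $\|z^\varepsilon\|_\infty\le C$, by (1.3) and (A.1).

### 2.2. The averaged Biot–Savart kernel

**Lemma 2.5.** *Let $\varepsilon\in[0,1]$, $I=[s,t]$ and $\Lambda\ge1$. Let $Y$ and $\Delta$ be continuous paths with $\mathcal L_\beta(Y;I)\le\Lambda$ and $\|\Delta\|_I<\infty$. Then $K_\varepsilon(Y+\Delta)$ is integrable on $I$, and*
$$\Big[\int_s^{\cdot}\big(K_\varepsilon(Y_r+\Delta_r)-K_\varepsilon(Y_r)\big)\,dr\Big]_{p,I}\le C\Lambda|I|^\beta\|\Delta\|_I,$$
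*where $C$ depends only on $\beta$ and $T$.*

*Proof.* Put $\delta=\|\Delta\|_I$, $M=\Lambda|I|^\beta$ and $\lambda=p(1-\beta)=1-\beta^2<1$. We may assume $\delta>0$.

Using (2.1) and a dyadic partition of unity, write $K_\varepsilon=\sum_{n\ge0}k_n$. Here $k_0$ is bounded and Lipschitz. For $n\ge1$ and $\rho=2^{-n}$, the function $k_n$ is smooth and supported in $B_{2\rho}$, with $|k_n|\le C\rho^{-1}$ and $|\nabla k_n|\le C\rho^{-2}$. Let
$$J_n=\int_s^\cdot\big(k_n(Y_r+\Delta_r)-k_n(Y_r)\big)\,dr.$$
The total variation of $J_0$ is at most $C|I|\delta\le CM\delta$.

*The scales $\rho\le\delta$.* Cut $I$ at the successive times at which $\Delta$ has moved by $\rho$. This gives $P\le2(\delta/\rho)^p$ intervals $I_i=[t_i,t_{i+1}]$, on which $|\Delta-\Delta_{t_i}|\le\rho$. On $I_i$, the inequality $|Y+\Delta|\le2\rho$ implies $|Y+\Delta_{t_i}|\le3\rho$. By (1.2) and Hölder's inequality,
$$\int_I\mathbf 1_{|Y_r+\Delta_r|\le2\rho}\,dr\le C\rho^2\Lambda\sum_i|I_i|^\beta\le C\rho^2MP^{1-\beta}\le CM\rho^2(\delta/\rho)^\lambda.$$
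The same bound holds with $Y$ in place of $Y+\Delta$. Hence
$$\int_I\big(|k_n(Y_r+\Delta_r)|+|k_n(Y_r)|\big)\,dr\le CM\rho^{1-\lambda}\delta^\lambda.$$
The sum over dyadic $\rho\le\delta$ is at most $CM\delta$. This also proves the integrability.

*The scales $\rho>\delta$.* The integrand of $J_n$ is bounded by $C\delta\rho^{-2}$ and vanishes unless $|Y|\le3\rho$. So the total variation of $J_n$ is at most $CM\delta$.

We next bound the oscillation of $J_n$. For $[s',t']\subset I$, consider the averaged field
$$F_{s',t'}(x)=\int_{s'}^{t'}k_n(Y_r+x)\,dr.$$
Since $\int\nabla k_n=0$,
$$|\nabla F_{s',t'}(x)|=\Big|\int\nabla k_n(y+x)\big(L_{s',t'}(y)-L_{s',t'}(-x)\big)\,dy\Big|\le C\rho^\beta\Lambda(t'-s')^\beta.$$
Set $A_{s',t'}=F_{s',t'}(\Delta_{s'})-F_{s',t'}(0)$. Then $|A_{s',t'}|\le C\rho^\beta M\delta$, and for $s'<r<t'$,
$$|A_{s',t'}-A_{s',r}-A_{r,t'}|=|F_{r,t'}(\Delta_{s'})-F_{r,t'}(\Delta_r)|\le C\rho^\beta\Lambda\,(t'-s')^\beta[\Delta]_{p,[s',t']}.$$
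We have $\beta+1/p>1$ because $\lambda<1$. Lemma A.3 therefore shows that every Riemann sum of $A$ over $[s',t']$ is bounded by $C\rho^\beta M\delta$. These sums converge to $J_n(t')-J_n(s')$, since $k_n$ and $\Delta$ are uniformly continuous.

Finally, $[J_n]_{p,I}^p$ is at most the total variation of $J_n$ times the $(p-1)$-th power of its oscillation. So
$$[J_n]_{p,I}\le C\rho^{\beta(p-1)/p}M\delta,$$
which is summable over dyadic $\rho\le1$. ∎

Observe that only $Y$ needs a regular local time. Nothing of the kind is asked of $Y+\Delta$.

### 2.3. From almost every fluid particle to every fluid particle

**Lemma 2.6.** *Assume $\Gamma_\varepsilon\le\Gamma$ and let $R>0$. There are $\Lambda,C,\nu,\rho_0>0$, independent of $\varepsilon$, such that for every $a\in B_R$ and every $j$,*
$$\mathcal L_\beta(Y^{aj})\le\Lambda.\tag{2.3}$$
*Moreover, for $a\in B_R$, $a'\in\mathbb R^2$ and $s,t\in[0,T]$, the path $\Delta=X^\varepsilon(a')-X^\varepsilon(a)$ satisfies*
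$$|\Delta_s|\le\rho_0\ \Longrightarrow\ |\Delta_t|\le C|\Delta_s|^\nu.\tag{2.4}$$

*Proof.* Fix $a\in B_R$. By (2.2), there is a radius $R'$, independent of $a$ and $\varepsilon$, such that $a'\in B_{R'}$ whenever $|\Delta_s|\le1$ for some $s$. For $h>0$, consider the property

$(P_h)$: for all $a'$ and all $s,t$ with $|t-s|\le h$, if $|\Delta_s|\le1$ then $|\Delta_t|\le5|\Delta_s|^{1/2}$.

*Step 1. There is $\Lambda_1\geq1$, independent of $a,h,\varepsilon$, such that $(P_h)$ implies $\mathcal L_\beta(Y^{aj};I)\le\Lambda_1$ whenever $|I|\le h$.*

Fix $n$ and $[s,t]\subset I$. As $X_s^\varepsilon$ preserves area, the set $\{a':|\Delta_s|\le2^{-8n}\}$ has measure $\pi2^{-16n}$. It is contained in $B_{R'}$, and $\int_{B_{R'}}G_\varepsilon^m\le e^{R'}\Gamma$. So it contains a point $a'$ with
$$G_\varepsilon(a')\le C2^{16n/m}=C2^{\beta n}.$$
For this point, $(P_h)$ gives $|Y^{a'j}-Y^{aj}|=|\Delta|\le5\cdot2^{-4n}$ on $[s,t]$. Since $\|\nabla\psi_n\|_\infty\le C2^{3n}$,
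$$\Big|\int_s^t\psi_n(Y^{aj}_r-y)\,dr\Big|\le G_\varepsilon(a')2^{-2\beta n}(t-s)^{2\beta}+C2^{-n}(t-s)\le C2^{-\beta n}(t-s)^\beta.$$

*Step 2. There is $h_1\in(0,T]$, independent of $a$ and $\varepsilon$, with the following property. If $h\le h_1$ and $\mathcal L_\beta(Y^{aj};I)\le2\Lambda_1$ for all $j$ and all $|I|\le h$, then $(P_h)$ holds.*

With $v=K_\varepsilon*\omega^\varepsilon$, we have
$$\dot\Delta=v(x^{a'})-v(x^a)+\sum_j\gamma_j\big(K_\varepsilon(Y^{aj}+\Delta)-K_\varepsilon(Y^{aj})\big).$$
By Lemma A.1, $|v(x^{a'})-v(x^a)|\le C\phi(|\Delta|)$. Let $I$ have endpoints $s$ and $t$, in either order. Then $\|\Delta\|_I\le|\Delta_s|+2[\Delta]_{p,I}$, and Lemma 2.5 gives
$$\|\Delta\|_I\le|\Delta_s|+C\Lambda_1h^\beta\|\Delta\|_I+C\int_I\phi(|\Delta_r|)\,dr.$$
For $h_1$ small we absorb the middle term and obtain
$$|\Delta_t|\le2|\Delta_s|+C\int_I\phi(|\Delta_r|)\,dr.$$
After decreasing $h_1$, Lemma A.2 yields $|\Delta_t|\le2|\Delta_s|+2(2|\Delta_s|)^{1/2}$. This is at most $5|\Delta_s|^{1/2}$ when $|\Delta_s|\le1$.

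*Step 3.* The velocity field of the blob approximation is Lipschitz, so $(P_h)$ holds for $h$ small depending on $\varepsilon$. Suppose that $(P_{h/2})$ holds, with $h\le h_1$. Step 1 gives the bound $\Lambda_1$ on intervals of length $h/2$, hence the bound $2\Lambda_1$ on intervals of length $h$. Step 2 then gives $(P_h)$. By induction, $(P_{h_1})$ holds.

Cover $[0,T]$ by intervals of length $h_1$. Then Step 1 gives (2.3), and iterating $(P_{h_1})$ gives (2.4). ∎

### 2.4. Comparison with an arbitrary solution

**Proposition 2.7.** *Let $\varepsilon\in(0,1]$ with $\Gamma_\varepsilon\le\Gamma$, and let $\tilde\varepsilon\in[0,1]$. Let $(\tilde\omega,\tilde z)$ be a solution of $(S_{\tilde\varepsilon})$ of size at most $Q$, driven by $w$, with velocity fields $\tilde v$ and $\tilde u$. Put $v=K_\varepsilon*\omega^\varepsilon$ and*
$$\mathfrak d=\varepsilon+\tilde\varepsilon+|\tilde z_0-z_0|+\|\tilde\omega_0-\omega_0\|_{L^1}^{1/2}.$$
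*For each $R>0$ there are $C,\nu>0$, which depend on the second solution only through $Q$, such that*
$$\|\tilde z-z^\varepsilon\|_\infty+\|\tilde v-v\|_\infty+\sup_\xi\|\xi-X^\varepsilon(\xi_0)\|_\infty\le C\mathfrak d^\nu.$$
*The supremum is over all integral curves $\xi$ of $\tilde u$ that start in $B_R$.*

*Proof.* Let $\tilde x$ be either a vortex $\tilde z^i$ or an integral curve $\xi$ of $\tilde u$. We pair it with the particle $x^\alpha$ of the blob approximation, where $\alpha=i$ or $\alpha=\xi_0$ respectively. The difference $\Delta=\tilde x-x^\alpha$ is absolutely continuous, because the noise cancels. We write $\Delta^j$ for the difference attached to the $j$-th vortex.

*Step 1: one particle.* Since $\tilde x-\tilde z^j=Y^{\alpha j}+\Delta-\Delta^j$,
$$\begin{aligned}\dot\Delta={}&\tilde v(\tilde x)-v(x^\alpha)+\sum_{j\ne\alpha}\gamma_j\big(K_{\tilde\varepsilon}(Y^{\alpha j}+\Delta-\Delta^j)-K_{\tilde\varepsilon}(Y^{\alpha j})\big)\\&+\sum_{j\ne\alpha}\gamma_j(K_{\tilde\varepsilon}-K_\varepsilon)(Y^{\alpha j}).\end{aligned}$$
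Suppose that $\mathcal L_\beta(Y^{\alpha j})\le\Lambda$ for all $j\ne\alpha$, with $\Lambda\ge1$. We apply Lemma 2.5 to the first sum, and (1.2) and (2.1) to the second. For $I=[s,t]$ this gives
$$\|\Delta\|_I\le|\Delta_s|+C\Lambda|I|^\beta\Big(\|\Delta\|_I+\sum_j\|\Delta^j\|_I+\mathfrak d\Big)+2\int_I|\tilde v_r(\tilde x_r)-v_r(x^\alpha_r)|\,dr.\tag{2.5}$$
For the vortices we may take $\Lambda=1+C\Gamma$. Summing (2.5) over them and absorbing, we find, for $|I|$ small,
$$\sum_j\|\Delta^j\|_I\le2\sum_j|\Delta^j_s|+\mathfrak d+4\sum_j\int_I|\tilde v_r(\tilde z^j_r)-v_r(x^j_r)|\,dr.\tag{2.6}$$
The fields $v$ and $\tilde v$ are bounded by (A.1). Iterating (2.6) therefore shows that $\|\tilde z\|_\infty\le C$.

*Step 2: the background velocities.* By this bound, we may enlarge $R$, in terms of the allowed parameters, so that Lemma B.1 applies. It provides positive measures $\Pi^\pm$ on integral curves of $\tilde u$ starting in $B_R$. Their time marginals are at most $2Q\,dx$, and the time-$r$ marginal of $\Pi=\Pi^+-\Pi^-$ is $\tilde\omega_r\,dx$. Their masses are at most $2Q|B_R|$.

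Let $D_t$ be the supremum of $|\Delta_r|$ over $r\le t$, over the vortices, and over the integral curves starting in $B_R$. It is finite by (2.2). For any $x,\tilde x\in\mathbb R^2$,
$$\begin{aligned}\tilde v_r(\tilde x)-v_r(x)={}&\int\big(K_{\tilde\varepsilon}(\tilde x-\xi_r)-K_\varepsilon(x-X^\varepsilon_r(\xi_0))\big)\,\Pi(d\xi)\\&+\int K_\varepsilon(x-X_r^\varepsilon(a))\,(\tilde\omega_0-\omega_0)(a)\,da.\end{aligned}$$
Under $\Pi^\pm$, both $\xi_r$ and $X^\varepsilon_r(\xi_0)$ have densities at most $2Q$. We use Lemma A.1 for the first integral and (A.1) for the second, and get
$$|\tilde v_r(\tilde x)-v_r(x)|\le C\phi\big(|\tilde x-x|+D_r\big)+C\mathfrak d.\tag{2.7}$$

*Step 3: conclusion.* Lemma 2.6 provides one constant $\Lambda$ for which (2.5) holds for all the particles that define $D$. Insert (2.6) and (2.7) into (2.5) and absorb $\|\Delta\|_I$. Taking the supremum over particles, we find $h>0$ such that
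$$D_t\le C(D_s+\mathfrak d)+C\int_s^t\phi(D_r)\,dr\qquad\text{for }0\le t-s\le h.$$
After decreasing $h$, Lemma A.2 gives
$$D_{s+h}\le C(D_s+\mathfrak d)+C(D_s+\mathfrak d)^{1/2}.$$
Since $D_0\le\mathfrak d\le C$, finitely many iterations give $D_T\le C\mathfrak d^{\nu}$ for some $\nu>0$. The bound on $\tilde v-v$, with a smaller $\nu$, follows from (2.7) with $\tilde x=x$. ∎

*Proof of Theorem 2.4.* Choose $\varepsilon_n\to0$ with $\Gamma_{\varepsilon_n}\le\Gamma$.

*Convergence.* Apply Proposition 2.7 with $\varepsilon=\varepsilon_n$, taking for $(\tilde\omega,\tilde z)$ the blob approximation with parameter $\tilde\varepsilon$. The vortices, the background velocities and the flows restricted to $B_R$ differ by at most $C(\varepsilon_n+\tilde\varepsilon)^\nu$. So they converge as $\tilde\varepsilon\to0$, at the rate $\tilde\varepsilon^\nu$. Call $z$ and $X$ the limits of the vortices and of the flows.

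The map $X_t$ is continuous. It is injective by (2.4) and proper by (2.2), so it is a homeomorphism of $\mathbb R^2$ by invariance of domain. It preserves area, being a locally uniform limit of uniformly proper area-preserving maps. Set $\omega_t=\omega_0\circ X_t^{-1}$. This function is bounded with compact support, and Lemma A.1 identifies the limit of $K_\varepsilon*\omega^\varepsilon$ as $K*\omega$. This proves point 3.

*Existence.* Fix $\alpha$ and $j\neq\alpha$. Let $Y^n$ be the path $Y^{\alpha j}$ for the parameter $\varepsilon_n$, and let $Y$ be its limit. By $\Gamma_{\varepsilon_n}\le\Gamma$ and (2.3), the local times of the $Y^n$ are uniformly bounded. Hence
$$\sup_n\int_0^T|Y^n_r|^{-3/2}\,dr<\infty.$$
By Fatou's lemma, $Y_r\ne0$ for almost every $r$. By uniform integrability, $K_{\varepsilon_n}(Y^n)\to K(Y)$ in $L^1(0,T)$.

It follows that $z$ satisfies its equation and that every $X(a)$ is an integral curve of $u$. Apply the chain rule to $f(X_t(a))$ and integrate against $\omega_0(a)\,da$. This gives the weak equation for $\omega$. The use of Fubini's theorem is justified because $\sup_t\int|u_t||\omega_t|<\infty$.

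*Uniqueness and stability.* Apply Proposition 2.7 with $\tilde\varepsilon=0$ and $\varepsilon=\varepsilon_n$, and let $n\to\infty$. This gives point 4. If the data coincide, then $\tilde z=z$ and $K*\tilde\omega_t=K*\omega_t$, so $\tilde\omega_t=\omega_t$ by taking the curl. The same estimate shows that every integral curve $\xi$ of $u$ equals $X(\xi_0)$. This completes points 1 and 2. ∎

## 3. A Kolmogorov type theorem for local times

It remains to find noises whose paths are admissible. The following criterion bounds $\mathcal L_{\sigma,\kappa}$ in terms of two conditional first moments.

**Theorem 3.1.** *Let $Y$ be a continuous adapted process in $\mathbb R^2$, and put $A^{n,y}_{s,t}=\int_s^t\psi_n(Y_r-y)\,dr$. Assume that there are $\eta,\sigma,h,C_0>0$ such that, for all $n$, all $y$ and $0\le t-s\le h$,*
$$\mathbb E_s\int_s^t|\psi_n(Y_r-y)|\,dr\le C_0(t-s)^\eta,\qquad|\mathbb E_sA^{n,y}_{s,t}|\le C_04^{-n\sigma}.\tag{3.1}$$
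*Then $\mathbb E\,\mathcal L_{\sigma',\kappa}(Y)^q\le C$ for all $0<\sigma'<\sigma$, $0<\kappa<\eta/2$ and $q<\infty$. The constant depends only on these parameters and on $T$.*

*Proof.* We may take $q$ large. We drop the indices $n,y$ and suppose first that $t-s\le h$. We have
$$A_{s,t}^2=2\int_s^t\psi_n(Y_r-y)A_{r,t}\,dr.$$
Conditioning on $\mathcal F_r$ inside the integral gives $\mathbb E_sA_{s,t}^2\le2C_0^24^{-n\sigma}(t-s)^\eta$. Hence, for every $[s',t']\subset[s,t]$,
$$\mathbb E_{s'}|A_{s',t'}|\le b:=\sqrt2\,C_0\,2^{-n\sigma}(t-s)^{\eta/2}.$$
By Lemma C.1, $\mathbb E_r|A_{r,t}|^{q-1}\le Cb^{q-1}$ for $r\in[s,t]$.

Next,
$$|A_{s,t}|^q\le q\int_s^t|\psi_n(Y_r-y)|\,|A_{r,t}|^{q-1}\,dr.$$
Condition on $\mathcal F_r$ again and integrate in $y$. Since $\|\psi_n\|_{L^1}\le C$, we obtain
$$\mathbb E\int|A^{n,y}_{s,t}|^q\,dy\le Cb^{q-1}(t-s).$$
By Bernstein's inequality, $\mathbb E\sup_y|A^{n,y}_{s,t}|^q\le C4^nb^{q-1}(t-s)$. If $\sigma'q+2<\sigma(q-1)$, we can sum over $n$:
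$$\mathbb E\Big(\sup_{n,y}2^{n\sigma'}|A^{n,y}_{s,t}|\Big)^q\le C(t-s)^{1+(q-1)\eta/2}.$$
By additivity this extends to all $s<t$ in $[0,T]$.

Kolmogorov's chaining argument now gives the claimed bound over dyadic times, provided $\kappa<(q-1)\eta/(2q)$. It extends to all times because each $A^{n,y}_{s,t}$ is continuous in $(s,t)$. ∎

## 4. Conditional density estimates

From now on $H\in(0,\frac12)$ and $\eta=1-2H$.

**Assumption 4.1** (local non-determinism). The process $W$ is continuous, adapted and $\mathbb R^2$-valued. There is $c>0$ such that, for all $s<t$, the conditional law of $W_t$ given $\mathcal F_s$ has the form
$$g_{c(t-s)^H}*\mathfrak m_{s,t},$$
where $\mathfrak m_{s,t}$ is an $\mathcal F_s$-measurable random probability measure.

In particular, if $x$ is $\mathcal F_s$-measurable and $f$ is bounded and measurable,
$$\mathbb E_sf(x+W_t)=\int(g_{c(t-s)^H}*f)(x+y)\,\mathfrak m_{s,t}(dy).\tag{4.1}$$

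**Proposition 4.2.** *Let $W^1,\dots,W^J$ satisfy Assumption 4.1, and let $Y^l=W^l+\theta^l$. Assume that each $\theta^l$ is adapted and $C^1$, that $\dot\theta^l$ is bounded by a deterministic constant, and that*
$$|\dot\theta^l_t|\le M\Big(1+\sum_{l'=1}^J|Y^{l'}_t|^{-1}\Big).\tag{4.2}$$
*Then, for $\beta\le\eta/16$ and $q<\infty$, we have $\mathbb E\,\mathcal L_{2\beta}(Y^l)^q\le C$. The constant depends only on $c,H,J,M,T,\beta$ and $q$.*

*Proof.* Let $V_{s,t}=\sum_l\int_s^t|\dot\theta^l_r|\,dr$. For $h\le T$, let $B(h)$ be the smallest constant such that
$$\mathbb E_sV_{s,t}\le B(h)(t-s)^{1-H}\qquad\text{whenever }t-s\le h.$$
Since the $\dot\theta^l$ are bounded, $B(h)\to0$ as $h\to0$. Splitting an interval in two shows that $B(h)\le2B(h/2)$. From the identity $V_{s,t}^q=q\int_s^tV_{r,t}^{q-1}\,dV_{s,r}$ we get, by induction on the integer $q$,
$$\mathbb E_sV_{s,t}^q\le q!\,\big(B(h)(t-s)^{1-H}\big)^q\qquad\text{for }t-s\le h.\tag{4.3}$$

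*Step 1: a density bound, assuming $B(h)h^\eta\le1$.* We fix $l$ and omit it. Let $\tau=t-s\le h$, and for $k\ge0$ set
$$t_k=t-2^{-k}\tau,\qquad\ell_k=c(2^{-k-1}\tau)^H,\qquad b_k=2^{-k\eta/2},$$
$$Z_k=\theta_{t_k}+W_t,\qquad\Theta_k=\theta_{t_{k+1}}-\theta_{t_k}.$$
We claim that, for every bounded, continuous, integrable $f$,
$$|\mathbb E_sf(Y_t)|\le C\tau^{-2H}\sum_{k\ge0}b_k\,\|g_{\ell_k/2}*f\|_{L^1}.\tag{4.4}$$

Since $1-H=\eta+H$, the bound (4.3) gives $\mathbb E_s|\Theta_k|^q\le q!\,(b_k^2\ell_k/c)^q$. Take $q$ with $(q-1)\eta\ge4H$. By Markov's inequality,
$$\ell_k^{-2}\,\mathbb P\big(|\Theta_k|>b_k\ell_k\,\big|\,\mathcal F_s\big)\le Cb_k\tau^{-2H}.\tag{4.5}$$

Put $f_k=|g_{\ell_k/2}*f|$ and $F_k=g_{\sqrt3\ell_k}*f_k$. Then $\|F_k\|_{L^1}=\|f_k\|_{L^1}\le\|f\|_{L^1}$. With $\ell'=\sqrt3\ell_k/2$ we have $g_{\ell_k}=g_{\ell'}*g_{\ell_k/2}$, and
$$|g_{\ell'}(x+\zeta)-g_{\ell'}(x)|\le Cb_k\,g_{2\ell_k}(x)\qquad\text{for }|\zeta|\le b_k\ell_k.$$
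As $g_{2\ell_k}*f_k=g_{\ell_k}*F_k$, it follows that for all $x$ and $\zeta$,
$$|g_{\ell_k}*f(x+\zeta)-g_{\ell_k}*f(x)|\le Cb_k\,g_{\ell_k}*F_k(x)+C\ell_k^{-2}\|f_k\|_{L^1}\mathbf 1_{|\zeta|>b_k\ell_k}.$$

Take $x=\theta_{t_k}+y$ and $\zeta=\Theta_k$, and integrate against $\mathfrak m_{t_{k+1},t}(dy)$. By (4.1) at time $t_{k+1}$ and by (4.5),
$$|\mathbb E_s[f(Z_{k+1})-f(Z_k)]|\le Cb_k\big(\mathbb E_sF_k(Z_k)+\tau^{-2H}\|f_k\|_{L^1}\big).\tag{4.6}$$
Moreover, (4.1) at time $s$ gives $|\mathbb E_sf(Z_0)|\le C\tau^{-2H}\|f_0\|_{L^1}$.

Let $N_k$ be the best constant such that $|\mathbb E_sf(Z_k)|\le N_k\tau^{-2H}\|f\|_{L^1}$ almost surely, for every $f$ as above. Then $N_0\le C$, and by (4.6),
$$N_{k+1}\le N_k+Cb_k(N_k+1).$$
Since $\sum_kb_k<\infty$, we get $\sup_kN_k\le C$. So the right side of (4.6) is at most $Cb_k\tau^{-2H}\|f_k\|_{L^1}$. Summing over $k$ and using $Z_k\to Y_t$ proves (4.4).

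*Step 2: removing the assumption.* In the setting of Step 1, (4.4) gives
$$|\mathbb E_sf(Y_t)|\le C\tau^{-2H}\|f\|_{L^1}.\tag{4.7}$$
Apply this to truncations of $(|x|^{-1}-\tau^{-H})_+$, whose $L^1$ norm is at most $2\pi\tau^H$. We obtain $\mathbb E_s|Y^l_t|^{-1}\le C(t-s)^{-H}$. Together with (4.2), this proves
$$B(h)h^\eta\le1\ \Longrightarrow\ B(h)\le C_*,$$
where $C_*$ depends only on $c,H,J,M$ and $T$.

Choose $h_*\le T$ with $2C_*h_*^\eta\le1$. Suppose that $h\le h_*$ and $B(h/2)\le C_*$. Then $B(h)\le2C_*$, so $B(h)h^\eta\le1$, and therefore $B(h)\le C_*$. Starting from a small enough $h=2^{-k}h_*$, we reach $B(h_*)\le C_*$. Thus (4.4) and (4.7) hold whenever $t-s\le h_*$.

*Step 3: conclusion.* The first bound in (3.1) follows from (4.7).

For the second, $\psi_n$ has mean zero when $n\ge1$, so $\|g_\ell*\psi_n\|_{L^1}\le C\min(1,2^{-n}/\ell)$. Hence, for all $n\ge0$,
$$\|g_{\ell_k/2}*\psi_n\|_{L^1}\le C(2^{-n}/\ell_k)^{\eta/2}.$$
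Insert this into (4.4). The series converges because $H<1$, and
$$|\mathbb E_s\psi_n(Y_t-y)|\le C2^{-n\eta/2}(t-s)^{-2H-H\eta/2}.$$
The singularity in time is integrable, since $2H+H\eta/2<2H+\eta=1$. So (3.1) holds with $\sigma=\eta/4$. As $2\beta\le\eta/8$, Theorem 3.1 concludes the proof. ∎

## 5. Proof of the main theorem

**Theorem 5.1.** *Let $H\in(0,\frac12)$, and let $w=(w^1,\dots,w^N)$ be a process with $w_0=0$. Assume that each $w^j$, and each $w^i-w^j$ with $i\ne j$, satisfies Assumption 4.1.*

*(a) Let $\gamma\in\mathbb R^N$ and $z_0\in(\mathbb R^2)^N$, and let $\omega_0\in L^\infty$ have compact support. Then $w$ is almost surely admissible, so all the conclusions of Theorem 2.4 hold almost surely. The solution is adapted to the completed filtration generated by $w$.*

*(b) If $H<\frac14$, then almost surely $w$ is admissible for all $\gamma$, $z_0$ and $\omega_0$ simultaneously.*

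*Proof.* Fix $\varepsilon\in(0,1]$ and $a\in\mathbb R^2$, and consider the finite family of paths
$$\{Y^{aj}\}_j\cup\{Y^{ij}\}_{i\ne j}$$
of the blob approximation. Each has the form $W+\theta$, where $W=-w^j$ or $W=w^i-w^j$, and $\theta$ is adapted and $C^1$ with $|\dot\theta|\le C/\varepsilon$. The flow preserves area, so (A.1) bounds $K_\varepsilon*\omega^\varepsilon$ in terms of $\omega_0$. By (2.1), the family therefore satisfies (4.2), with $M$ independent of $\varepsilon$ and $a$.

(a) Take $\beta=\eta/16$. Proposition 4.2 bounds $\mathbb E\,G_\varepsilon(\alpha)^m$ uniformly in $\varepsilon$ and $\alpha$. Hence $\sup_\varepsilon\mathbb E\,\Gamma_\varepsilon<\infty$, and Fatou's lemma gives $\liminf_n\Gamma_{1/n}<\infty$ almost surely. By point 3 of Theorem 2.4, the solution is the almost sure limit of the blob approximations. These are adapted to the filtration of $w$, and so is the limit.

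(b) Let $W$ be one of the noises above, and put $\ell=c(r-s)^H$. By (4.1), $\mathbb E_s|\psi_n(W_r-y)|\le C\ell^{-2}$. For $n\ge1$, the Fourier support of $\psi_n$ also gives
$$|\mathbb E_s\psi_n(W_r-y)|\le\|g_\ell*\psi_n\|_\infty\le C4^ne^{-c'4^n\ell^2}.$$
The integral of the right side over $r\ge s$ is at most $C2^{-n(1/H-2)}$. So $W$ satisfies (3.1) with $\sigma=\frac1{2H}-1$, and $\sigma>1$ because $H<\frac14$. By Theorem 3.1, there is $\beta\in(0,\frac12)$ such that, almost surely, $\mathcal L_{1+2\beta,2\beta}(W)<\infty$ for each of these $W$. This event does not involve the data, and we now work on it.

For $Y=W+\theta$, Fubini's theorem gives
$$\int_s^t\psi_n(Y_r-y)\,dr=\int_s^t\psi_n(W_r+\theta_s-y)\,dr+\int_s^t\dot\theta_{r'}\cdot\int_{r'}^t\nabla\psi_n(W_r+\theta_{r'}-y)\,dr\,dr'.$$
By Bernstein's inequality,
$$\mathcal L_{2\beta}(Y)\le C\Big(1+\int_0^T|\dot\theta_r|\,dr\Big)\mathcal L_{1+2\beta,2\beta}(W).\tag{5.1}$$
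Let $V<\infty$ be the sum of $\int_0^T|\dot\theta_r|\,dr$ over the family. By (4.2), (1.3) and (5.1),
$$V\le C+C(1+V)^{1/2}.$$
So $V$ is bounded uniformly in $\varepsilon$ and $a$. By (5.1) again, $G_\varepsilon(\alpha)$ is bounded uniformly in $\varepsilon$ and $\alpha$, and $w$ is admissible. ∎

We finish with the main example.

**Corollary 5.2.** *Let $H\in(0,\frac12)$, and let $f^1,\dots,f^N$ be deterministic continuous paths starting at $0$. Theorem 5.1 applies in both of the following cases.*

1. *$w^j=f^j+\sigma_jB^j$, where the $B^j$ are independent planar fractional Brownian motions of index $H$ and the $\sigma_j$ are nonzero.*
2. *$w^j=f^j+\sigma_jB$, where $B$ is a single planar fractional Brownian motion of index $H$ and the $\sigma_j$ are nonzero and pairwise distinct.*

*Proof.* We may use the Mandelbrot–van Ness representation, with the filtration of the underlying Brownian motions $\mathsf b$. Then
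$$B_t=\mathbb E_sB_t+c_H\int_s^t(t-r)^{H-1/2}\,d\mathsf b_r.$$
The last term is independent of $\mathcal F_s$ and Gaussian, with covariance $\frac{c_H^2}{2H}(t-s)^{2H}I$. In both cases, each $w^j$ and each $w^i-w^j$ is a deterministic path plus a nonzero multiple of a fractional Brownian motion that has such a decomposition. Assumption 4.1 follows. ∎

**Remark 5.3.** The theorem concerns the perturbed system. It says nothing about uniqueness for $w=0$ before the first collision. Our proof does not reach the critical value $H=\frac12$, where the noise has no local time, and we do not claim that well-posedness fails there. For $\frac14\le H<\frac12$, we do not know whether the null set can be chosen independently of the data.

## Appendix A. Classical estimates

Splitting the integral at $|x-y|=(\|f\|_{L^1}/\|f\|_\infty)^{1/2}$ gives
$$\int\frac{|f(y)|}{|x-y|}\,dy\le C\|f\|_{L^1}^{1/2}\|f\|_\infty^{1/2}.\tag{A.1}$$

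**Lemma A.1.** *Let $\mu$ be a positive measure of mass at most $Q$. Let $P,\tilde P$ be $\mathbb R^2$-valued maps whose laws under $\mu$ are at most $Q\,dx$, and assume $|P-\tilde P|\le d$. Then, for $\varepsilon,\tilde\varepsilon\in[0,1]$,*
$$\int|K_\varepsilon(P)-K_{\tilde\varepsilon}(\tilde P)|\,d\mu\le C_Q\big(\phi(d)+\mathbf 1_{\varepsilon\neq\tilde\varepsilon}(\varepsilon+\tilde\varepsilon)\big).$$
*In particular, $K_\varepsilon*f$ has modulus of continuity $C_Q\phi$ when $\|f\|_{L^1\cap L^\infty}\le Q$.*

*Proof.* By (2.1), replacing $K_{\tilde\varepsilon}$ by $K_\varepsilon$ costs at most $CQ(\varepsilon+\tilde\varepsilon)$. If $d\ge1$, use (A.1). If $d<1$, on $\{|P|\le2d\}$ we bound the two terms separately, which contributes $CQd$. On the complement the integrand is at most $Cd|P|^{-2}$, which contributes $CQd(1+\log(1/d))$. ∎

**Lemma A.2** (Osgood). *Let $d\ge0$ be bounded and measurable, and let $\delta>0$. Assume that $d(t)\le\delta+A\int_0^t\phi(d(r))\,dr$ on $[0,h]$, with $Ah\le\log2$. Then $d\le\delta+2\sqrt\delta$.*

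*Proof.* The function $d$ is dominated by the solution of $y'=A\phi(y)$, $y(0)=\delta$. If $\delta\le1/e$, then $y(t)=e(\delta/e)^{\exp(-At)}\le\sqrt{e\delta}$. Otherwise $y\le\delta+\log2\le\delta+2\sqrt\delta$. ∎

We use Young's inequality [24] in the following form. Its constant $C$ depends only on $\beta+1/p$.

**Lemma A.3.** *Let $\beta+1/p>1$, and suppose that*
$$|A_{s,t}-A_{s,r}-A_{r,t}|\le M(t-s)^\beta[\Delta]_{p,[s,t]}\qquad\text{for all }s<r<t.$$
*Then, for every partition $(t_i)$ of $[s,t]$,*
$$\Big|\sum_iA_{t_i,t_{i+1}}-A_{s,t}\Big|\le CM(t-s)^\beta[\Delta]_{p,[s,t]}.$$

## Appendix B. Superposition of integral curves

The superposition principle [1, Theorem 8.2.1] states the following. Let $(\mu_t)$ be a narrowly continuous family of positive measures of constant finite mass that solves the continuity equation for a Borel field $b$. Assume that $\int_0^T\!\int|b|^q\,d\mu_t\,dt<\infty$ for some $q>1$. Then there is a positive measure on integral curves of $b$ whose time-$t$ marginal is $\mu_t$ for every $t$.

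We need a version for signed vorticities.

**Lemma B.1.** *Let $(\omega,z)$ be a solution of $(S_\varepsilon)$ of size at most $Q$. Let $R_0\ge\max(Q,1+\|z\|_\infty)$, let $U$ be as in (2.2), and let $R\ge R_0+UT+1$. Then there are positive measures $\Pi^\pm$, concentrated on integral curves of $u$ starting in $B_R$, whose time marginals are at most $2Q\,dx$. For every $t$, the time-$t$ marginal of $\Pi^+-\Pi^-$ is $\omega_t\,dx$.*

*Proof.* Write $u=\nabla^\perp\Psi$, where $\Psi_t$ is the convolution of $\omega_t+\sum_j\gamma_j\delta_{z_t^j}$ with a radial stream function of $K_\varepsilon$. Choose $\zeta\in C_c^\infty$ equal to $1$ on a ball that contains $B_{R+UT+1}$ and the supports of all the $\omega_t$. Let $B'$ be a ball containing the support of $\zeta$.

The field $b=\zeta u+\Psi\nabla^\perp\zeta$ is divergence free, supported in $B'$, and belongs to $L^\infty_tL^{3/2}_x$. Outside $B_{R_0}$ it is bounded and has modulus of continuity $C\phi$. The densities
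$$\mu^-_t=Q\mathbf 1_{B'},\qquad\mu^+_t=\omega_t+Q\mathbf 1_{B'}$$
take values in $[0,2Q]$ and solve the continuity equation for $b$. Let $\hat\Pi^\pm$ be the measures given by the superposition principle.

On the annulus $R_0\le|x|\le R+UT+1$ we have $b=u$ and $|b|\le U$. So a curve of $b$ that starts outside $B_R$ never reaches $B_{R_0}$. By Lemma A.2, such a curve is determined by its starting point. Since $\mu_0^+=\mu_0^-$ outside $B_R$, the measures $\hat\Pi^+$ and $\hat\Pi^-$ coincide on these curves.

A curve of $b$ that starts in $B_R$ stays in $B_{R+UT}$, so it is an integral curve of $u$. We take for $\Pi^\pm$ the restrictions of $\hat\Pi^\pm$ to the curves starting in $B_R$. ∎

## Appendix C. The John–Nirenberg inequality

The following inequality is classical. See [17] for its use with singular additive functionals.

**Lemma C.1.** *Let $A$ be a bounded, continuous, adapted real process on $[s,t]$. Assume that $\mathbb E_r|A_{r'}-A_r|\le b$ for all $s\le r\le r'\le t$. Then $\mathbb E_r|A_t-A_r|^q\le C_qb^q$ for every $q\geq1$.*

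*Proof.* The bound $\mathbb E_S|A_t-A_S|\le b$ holds for stopping times $S$ with finitely many values in $[s,t]$. By approximation from above, it holds for all stopping times with values in $[s,t]$. Hence $\mathbb E_S|A_{S'}-A_S|\le2b$ whenever $S\le S'$.

Starting from time $r$, consider the successive times at which $A$ has moved by $4b$. By Markov's inequality, each new move occurs by time $t$ with conditional probability at most $\frac12$. So, conditionally on $\mathcal F_r$, the event $\{|A_t-A_r|>4bk\}$ has probability at most $2^{-k}$. ∎
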